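# Angular correlations from Pomeron splittings: the ridge at leading order in $N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the evolution of a dilute hadron generates angular correlations at leading order in $N_c$, as anticipated by Kovner and Lublinsky, and we calculate them at large rapidity. All even harmonics of the two-dipole amplitude are positive and survive at infinite rapidity. For small dipoles they take universal values, given in closed form. For two gluons emitted from a cut Pomeron loop we obtain the asymptotics of every harmonic $V_n$, including its normalization. At equal momenta the even harmonics are positive, do not decorrelate with the rapidity separation, and decrease with transverse momentum as $k^{-1.27}$.

## 1. Introduction

In high multiplicity $pp$ collisions, particles separated by several units of rapidity tend to be aligned in azimuth [1]. Calculations of this "ridge" in the Color Glass Condensate usually employ a Gaussian weight for the color charges, and the correlation is then of order $1/N_c^2$ [2].

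Kovner and Lublinsky [3,4] argued that this suppression is not generic. They started from an ensemble with correlations of order $N_c^0$ and evolved it with the BK equation. The correlations died out as $e^{-\lambda Y}$, with $\lambda\simeq0.6$. They attributed this to the absence of Pomeron splittings, and conjectured that the dilute (KLWMIJ) evolution produces and preserves such correlations. They left the calculation as an open problem.

Several parts of the problem have been studied. JIMWLK evolution, which has no splittings, was examined at finite $N_c$ in Ref. [5]. Levin and Rezaeian [6] observed that two Pomerons exchanging a momentum $Q$ produce angular correlations. Related mechanisms are discussed in Ref. [7]. Levin and Tapia [8] estimated a Pomeron loop in a dense environment, and found $Q$ of the order of the inverse hadron size. Loops in the elastic amplitude are treated in Ref. [9].

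Closest to the present work are the studies of the dipole pair density [10–14]. Hatta and Mueller [12] established that factorization is violated at large $N_c$. The exponent that governs the violation is the root $\gamma_*=0.183$ of

$$\chi(\gamma_*)=2\omega,\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma),\qquad\omega=4\ln2, \tag{1}$$

as found in Refs. [12–14]. Avsar and Hatta [14] encountered the dependence on the angle between two contiguous dipoles, but left it unevaluated. To our knowledge, the angular harmonics generated by the cascade have not been determined.

Here we determine them. In Section 2 we derive the distribution of $Q$, which is an input in the mechanism of Ref. [6]. In Section 3 we prove the conjecture of Refs. [3,4] for the two-dipole amplitude. In Section 4 we evolve both colliding particles, which closes a Pomeron loop, and find for two gluons at equal momenta

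$$V_n\propto\Big(\frac1{y_P}+\frac1{y_T}\Big)^{3}\,k^{4\gamma_*-2},\qquad n=2,4,\dots, \tag{2}$$

with a positive coefficient. Here $y_P$ and $y_T$ are the rapidity distances from the gluons to the projectile and the target, and $k$ is large.

We work in the leading logarithmic approximation at fixed coupling and large $N_c$, where KLWMIJ evolution is Mueller's dipole model [10]. Rapidities are measured in units of $1/\bar\alpha_s$. Technical estimates are collected in the Appendices.

## 2. Correlations in the dipole cascade

### 2.1. The physical picture

Each dipole emitted early in the evolution starts its own shower. All showers grow at the same rate $\omega$, so the relative density fluctuations created at the early stage are never erased. The cascade has no intrinsic scale, so these fluctuations occur on all scales below the size of the parent. A probe of any size therefore sees density variations on its own scale, and they select a direction. A second probe at the same place sees the same direction.

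To make this quantitative we adapt the standard second moment argument for branching processes.

### 2.2. The moments

We identify transverse vectors with complex numbers. When $Q$, $k$ or $p$ is raised to a power, its modulus is meant.

A dipole $r$ splits into $z$ and $r-z$ at the rate $|r|^2d^2z/(2\pi|z|^2|r-z|^2)$. The parent dipole is centered at the origin. Its size has a smooth, isotropic, rapidly decreasing probability density $P(r)$.

For $Q\neq0$ and an even function $f$, consider the sum over the dipoles present at rapidity $y$, with sizes $r_i$ and centers $b_i$:

$$F_y=\sum_i e^{iQ\cdot b_i}f(r_i). \tag{3}$$

Let $f_y(r)$ be its average for a parent of size $r$. Lipatov's solution of the BFKL equation [15] reads

$$f_y(r)=\sum_{n\ \rm even}\int d\nu\,\frac{\nu^2+n^2/4}{\pi^4}\,e^{y\chi(n,\nu)}\,\varepsilon^{n\nu}(r)\int\frac{d^2r'}{|r'|^4}\,\overline{\varepsilon^{n\nu}(r')}\,f(r'). \tag{4}$$

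Here $\chi(n,\nu)=2\psi(1)-2\,{\rm Re}\,\psi(\frac{1+|n|}2+i\nu)$, and

$$\varepsilon^{n\nu}(r)=\int d^2\rho\;e^{iQ\cdot\rho}\,u^{\frac{1+n}2+i\nu}\,\bar u^{\frac{1-n}2+i\nu},\qquad u=\frac{r}{\rho^2-r^2/4}.$$

We write $\varepsilon_Q=\varepsilon^{00}$. This function is real.

Two dipoles at rapidities $y\le y'$ descend either from one dipole present at $y$, or from the two daughters of a splitting at some $v<y$. This gives the standard expression for the second moment [10,11]:

$$\langle F_y\bar F'_{y'}\rangle=U_y(f,f'_{y'-y})+\int_0^ydv\;W_v(f_{y-v},f'_{y'-v}). \tag{5}$$

With $K_0$ the forward BFKL kernel,

$$U_v(f,f')=\int d^2r\,P\,e^{vK_0}(f\bar f'),\qquad W_v(f,f')=\int d^2r\,P\,e^{vK_0}\mathcal V[f,f'],$$

and the splitting vertex is

$$\mathcal V[f,f'](r)=\frac{|r|^2}{\pi}\cos\frac{Q\cdot r}2\int d^2z\,\frac{f(z)\,\overline{f'(r-z)}}{|z|^2|r-z|^2}. \tag{6}$$

The cosine appears because the centers of the daughters are separated by $r/2$.

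### 2.3. The limit of large rapidity

We measure the growth of one Pomeron by

$$Z(y)=\frac{e^{\omega y}}{2\pi^{7/2}(14\zeta_3\,y)^{3/2}},\qquad A(y)=\frac{e^{\omega y}}{(1+y)^{3/2}}, \tag{7}$$

where $\zeta_3=1.202\ldots$ For $0<\delta,\lambda<1$ define

$$\|f\|_\delta^2=\int d^2r\,|r|^{2\delta-4}|f|^2,\qquad [f]_\lambda=\int d^2r\,|r|^{-3-\lambda}|f|,\qquad N(f)=\|f\|_\delta+Q^{-\delta-\lambda}[f]_\lambda .$$

Appendix A establishes the following properties. The constants $C$ do not depend on $Q$, on the rapidities, or on $f,f'$.

$$|\varepsilon_Q(r)|\le C|r|^{1-\mu}Q^{-\mu}\quad(0<\mu<1),\qquad\|\varepsilon_Q\|_\delta\le CQ^{-\delta}, \tag{8}$$

$$\|f_y\|_\delta\le CA(y)N(f),\qquad\Big\|\frac{f_y}{Z(y)}-\hat f\,\varepsilon_Q\Big\|_\delta\to0,\qquad\hat f=\int\frac{d^2r}{|r|^4}\,\varepsilon_Qf, \tag{9}$$

$$|U_v(f,f')|+|W_v(f,f')|\le Ce^{v\chi(\delta)}\|f\|_\delta\|f'\|_\delta . \tag{10}$$

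Choose $\gamma_*<\delta<1-\gamma_*$, so that $\chi(\delta)<2\omega$. Since $A(y-v)\le A(y)e^{-\omega v}(1+v)^{3/2}$, the integrand of Eq. (5) is bounded by

$$C\,A(y)A(y')\,N(f)N(f')\,(1+v)^3e^{-(2\omega-\chi(\delta))v}.$$

The first term of Eq. (5) obeys the same bound with $v=y$, and so drops out in the limit. By Eq. (9) and dominated convergence,

$$\frac{\langle F_y\bar F'_{y'}\rangle}{Z(y)Z(y')}\to\hat f\,\overline{\hat f'}\,\Phi(Q),\qquad\Phi(Q)=\int_0^\infty dv\,e^{-2\omega v}\,W_v(\varepsilon_Q,\varepsilon_Q). \tag{11}$$

This holds as $y,y'\to\infty$, with no restriction on their difference. We have also obtained the uniform bound

$$\langle|F_y|^2\rangle^{1/2}\le CA(y)N(f). \tag{12}$$

### 2.4. The spectrum of momentum transfer

For each parent, $\langle|F_y|^2\rangle\ge|f_y|^2$. Together with Eqs. (8) and (10) this gives

$$0<\Phi_0(Q)\equiv\int d^2r\,P\,\varepsilon_Q^2\;\le\;\Phi(Q)\le CQ^{-2\delta}. \tag{13}$$

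The function $\Phi_0$ is the mean field result, in which each parent is evolved with the BFKL equation and the splitting fluctuations are ignored. By Eq. (8) it is $O(Q^{-2+\epsilon})$ for any small $\epsilon>0$. We now show that $\Phi$ has a harder tail:

$$\Phi(Q)=c_*\,M\,Q^{2\gamma_*-2}+O(Q^{-2+\epsilon}),\qquad M=\int d^2r\,P\,|r|^{2\gamma_*},\qquad c_*>0. \tag{14}$$

The angular average of $\mathcal V[\varepsilon_Q,\varepsilon_Q]$ has the form $Q^{-2}I(Q^2|r|^2)$. Inserting Eq. (8) into Eq. (6) gives $|I(x)|\le Cx^\beta$ for every $0<\beta<1$. Hence $\tilde I(\gamma)=\int_0^\infty dx\,x^{-\gamma-1}I(x)$ is analytic for $0<{\rm Re}\,\gamma<1$ and bounded on vertical lines. Using $K_0|r|^{2\gamma}=\chi(\gamma)|r|^{2\gamma}$, we find

$$\Phi(Q)=\int_{{\rm Re}\,\gamma=1/2}\frac{d\gamma}{2\pi i}\;\frac{Q^{2\gamma-2}\,\tilde I(\gamma)}{2\omega-\chi(\gamma)}\int d^2r\,P\,|r|^{2\gamma}.$$

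The last factor decreases faster than any power of ${\rm Im}\,\gamma$, so the contour can be moved to the left. For $0<{\rm Re}\,\gamma<\frac12$,

$${\rm Im}\,\chi=-{\rm Im}\,\gamma\sum_{j\ge0}\big(|j+\gamma|^{-2}-|j+1-\gamma|^{-2}\big)$$

vanishes only on the real axis, where $\chi$ is monotonic. The only pole is therefore $\gamma_*$. This gives Eq. (14) with $c_*=\tilde I(\gamma_*)/|\chi'(\gamma_*)|$.

It remains to show that $c_*>0$, which is not evident from Eq. (6). Consider

$$\pi^2\,\Gamma(\gamma_*)\,\tilde I(\gamma_*)=\int d^2Q\,e^{-Q^2}\int d^2r\,|r|^{-2-2\gamma_*}\,\mathcal V[\varepsilon_Q,\varepsilon_Q](r).$$

Perform the $Q$ integral first, at fixed $r$ and $z$. Each $\varepsilon_Q$ is the Fourier transform of the positive function $|u|$. The result is the overlap of two such functions with a Gaussian kernel, and is strictly positive.

## 3. Angular correlations of two dipoles

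A target dipole $r$ at the origin creates the potential $\phi_r(z)=\ln|z-r/2|-\ln|z+r/2|$. A probe dipole with end points $z,w$ scatters on it with the amplitude $\frac12\alpha_s^2\,t$, where $t=[\phi_r(z)-\phi_r(w)]^2$.

We drop the prefactor and denote by $T(s,b)$ the sum of $t$ over the cascade, for a probe of size $s$ and center $b$. Its Fourier transform in $b$ has the form (3), with

$$t_s(r)=\int d^2b\,e^{iQ\cdot b}\,\big[\phi_r(b+s/2)-\phi_r(b-s/2)\big]^2 .$$

This kernel is diagonal in the conformal basis [15,16]. For even $n$,

$$\int\frac{d^2r}{|r|^4}\,t_s(r)\,\varepsilon^{n\nu}(r)=\frac{\pi^2\,\varepsilon^{n\nu}(s)}{[\nu^2+\frac{(n-1)^2}4][\nu^2+\frac{(n+1)^2}4]}. \tag{15}$$

In particular $\hat t_s=16\pi^2\varepsilon_Q(s)$.

Appendix A gives $N(t_s)\le C|s|^{1-\lambda}Q^{-\delta-\lambda}$. Take $\delta=\frac12$, with $\lambda=\frac14$ at small $Q$ and $\lambda=\frac34$ at large $Q$. Then Eq. (12) allows us to integrate Eq. (11) over $Q$:

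$$\lim_{y\to\infty}\frac1{Z(y)^2}\int d^2b\,\langle T(s,b+\Delta)\,T(s',b)\rangle=64\pi^2\int d^2Q\,\cos(Q\cdot\Delta)\,\Phi(Q)\,\varepsilon_Q(s)\,\varepsilon_Q(s'). \tag{16}$$

This covers any relative position of the probes, including the contiguous dipoles of Ref. [14].

The case relevant to Refs. [3,4] is $\Delta=0$. Take $|s|=|s'|$, and let $\theta$ be the angle between the probes. In Appendix B we derive

$$\varepsilon_Q(s)=\pi|s|\sum_m(-1)^m\,j_m(Q|s|/4)\,e^{2im(\theta_s-\theta_Q)},\qquad j_m(x)=\int_{-\infty}^{\infty}d\alpha\,J_m(xe^\alpha)J_m(xe^{-\alpha}). \tag{17}$$

The right hand side of Eq. (16) then becomes

$$\sum_mC_m\,e^{2im\theta},\qquad C_m=64\pi^4|s|^2\int d^2Q\;\Phi(Q)\,j_m(Q|s|/4)^2>0 . \tag{18}$$

**Thus every even harmonic of the normalized correlator has a strictly positive limit at infinite rapidity, at order $N_c^0$.**

Now let the probes be much smaller than the parent. By Eqs. (13) and (14), $\Phi\le CQ^{2\gamma_*-2}$ for all $Q$. We may therefore replace $\Phi$ by its tail, and $C_m$ becomes proportional to $\int dx\,x^{2\gamma_*-1}j_m^2$.

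In the variables $xe^{\pm\alpha}$ the Mellin transform of $j_m$ factorizes. For $m\ge0$,

$$\int_0^\infty dx\,x^{2a-1}j_m(x)=\frac12\left[\frac{2^{a-1}\,\Gamma(\frac{m+a}2)}{\Gamma(1+\frac{m-a}2)}\right]^2,\qquad0<{\rm Re}\,a<\tfrac12 .$$

Parseval's identity on the line ${\rm Re}\,a=\gamma_*/2$ gives

$$\lim_{s\to0}\frac{C_m}{C_0}=\frac{w_m}{w_0},\qquad w_m=\int_{-\infty}^\infty d\tau\left|\frac{\Gamma(\frac m2+\frac{\gamma_*}4+i\tau)}{\Gamma(1+\frac m2-\frac{\gamma_*}4+i\tau)}\right|^4 . \tag{19}$$

These are pure numbers, independent of the coupling and of the initial state. The mean field term $\Phi_0$ does not contribute to the limit, so the correlation is *generated* by the evolution.

The poles nearest to the real axis give the rough estimate $w_1/w_0\sim[\gamma_*/(2+\gamma_*)]^3\approx6\times10^{-4}$. This corresponds to an elliptic anisotropy of a few percent for each dipole.

## 4. Two gluons from a Pomeron loop

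### 4.1. The observable

We start from the production amplitude used in Ref. [3] and expand it to first order in the target field $\alpha^c$. In coordinate space, one helicity component is proportional to

$$f^{abc}\int d^2x\,\rho^b(x)\,\frac{\alpha^c(z)-\alpha^c(x)}{z-x}.$$

Applying $\partial_{\bar z}$, which is multiplication by $k$ in momentum space, turns it into a local product of the projectile and target fields (compare Ref. [17]). The other helicity is obtained by $k\to-k$.

At large $N_c$ the color charges of different dipoles are uncorrelated. For given dipole configurations, the gluon yield is therefore

$$\sigma(k)\propto\frac1{k^2}\sum_{i\in P,\;j\in T}\;\sum_\pm\Big|\int d^2z\,e^{\pm ik\cdot z}\,e_i(z)\,\overline{e_j(z)}\Big|^2, \tag{20}$$

where $e_i=2\partial_z\phi_i$ is the field of dipole $i$. The two cascades are evolved over the intervals $y_P$ and $y_T$ that separate them from the gluon, with $y_P+y_T=Y$.

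As in Ref. [3], we take the pair distribution to be the two-shower term $\langle\sigma(k)\sigma(p)\rangle$. The second gluon has its own rapidities, with $y_P'+y_T'=Y$. We define $V_n(k,p)$ as the mean of $\cos n(\varphi_k-\varphi_p)$ in this distribution, integrated over the impact parameter of the collision. Odd harmonics vanish because $\sigma(k)=\sigma(-k)$.

By the usual power counting, this term dominates when $\alpha_s^2e^{\omega Y}\gg1$ while each cascade remains dilute, $\alpha_s^2e^{\omega y}\ll1$. This is the regime of large Pomeron loops [10,18]. At fixed $\bar\alpha_s$ it contains rapidities of order $\ln N_c$, so the large rapidity limit is appropriate at large $N_c$.

### 4.2. The result

Let all four rapidities tend to infinity, with arbitrary ratios. For even $n\ge2$,

$$V_n(k,p)=\vartheta\,\vartheta'\left[\frac{\int d^2Q\;\Phi_P\Phi_T\;h_n(k/Q)\,h_n(p/Q)}{\int d^2Q\;\Phi_P\Phi_T}+o(1)\right]. \tag{21}$$

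Here

$$\vartheta=\frac{Z(y_P)Z(y_T)}{Z(Y)}=\frac1{2\pi^{7/2}}\left[\frac1{14\zeta_3}\Big(\frac1{y_P}+\frac1{y_T}\Big)\right]^{3/2},$$

and $\vartheta'$ is the same factor for the second gluon. The arguments of $h_n$ are ratios of moduli. These functions are real and universal:

$$h_n(\kappa)=\int\frac{d^2\zeta}{|\zeta|^2}\,J_n(4\kappa|\zeta|)\,e^{in\arg\zeta}\,\mathcal G(\zeta)^2,\qquad\mathcal G=D\bar D\,\mathcal E, \tag{22}$$

$$D=1-2i\zeta+2\zeta\partial_\zeta,\qquad\mathcal E=-\frac{\pi^2}2\big[J_0(\zeta)Y_0(\bar\zeta)+Y_0(\zeta)J_0(\bar\zeta)\big].$$

Appendix B shows that $h_n\not\equiv0$ and $|h_n|\le C\min(1,1/\kappa)$. Three consequences follow.

First, $\Phi_P\Phi_T>0$, so **all even harmonics are positive at $|k|=|p|$**. At midrapidity they decrease as $Y^{-3}$, not exponentially. At a large fixed distance from the projectile they stay bounded away from zero as $Y\to\infty$.

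Second, the rapidity dependence factorizes. At $|k|=|p|$, divide $V_n$ by the geometric mean of its values when both gluons have the first, or both the second, rapidity. This ratio tends to one, even for separations much larger than $1/\bar\alpha_s$.

Third, Eq. (14) and dominated convergence give, at large $k$,

$$\int d^2Q\,\Phi_P\Phi_T\,h_n(k/Q)^2\simeq2\pi c_*^2\,M_PM_T\;k^{4\gamma_*-2}\int_0^\infty d\kappa\,\kappa^{1-4\gamma_*}h_n(\kappa)^2 . \tag{23}$$

This is Eq. (2), with $4\gamma_*-2=-1.27$. It is dominated by $Q\sim k$. Replacing $\Phi$ by the mean field spectrum $\Phi_0$ would give only $O(k^{-2+\epsilon})$.

### 4.3. The derivation

Let $G(s)$ be the sum (3) built from

$$g_s(r)=\int d^2b\,e^{iQ\cdot b}\,e_r(b+s/2)\,\overline{e_r(b-s/2)}.$$

Fourier transform Eq. (20) in the impact parameter and project on the angle of $k$. This gives

$$V_n=\frac{\int d^2Q\,\langle X_n(k)\overline{X_n(p)}\rangle}{\int d^2Q\,\langle X_0(k)\overline{X_0(p)}\rangle},\qquad X_n(k)=\int d^2s\,J_n(|k||s|)\,e^{in\arg s}\,G^P(s)\,\overline{G^T(s)}. \tag{24}$$

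The Appendices establish, for $\delta+\lambda<1$,

$$N(g_s)\le CQ^{-\delta-\lambda}|s|^{-1-\lambda},\qquad\hat g_s=\frac{8\pi^2}{|s|}\,\mathcal G(\bar Qs/4). \tag{25}$$

*The numerator.* For $n\ge2$ the Bessel function is bounded by $C\min(1,k^2|s|^2)$. The two cascades are independent, so Eqs. (12) and (25) give

$$\langle|X_n|^2\rangle^{1/2}\le CA(y_P)A(y_T)\,Q^{-2\delta}(k/Q)^{2\lambda}. \tag{26}$$

Take $\lambda=\frac1{10}$, with $\delta=\frac13$ at small $Q$ and $\delta=\frac23$ at large $Q$. The square of this bound is integrable over $Q$. We can therefore apply Eq. (11) to each cascade under the integrals over $s$, $s'$ and $Q$. The numerator is asymptotic to

$$(64\pi^4)^2\,Z(y_P)Z(y_T)Z(y_P')Z(y_T')\int d^2Q\,\Phi_P\Phi_T\,h_n(k/Q)\,h_n(p/Q). \tag{27}$$

*The denominator.* Write $J_0=1+(J_0-1)$. The second part obeys Eq. (26).

For the first part we use $\int d^2z\,e_i\bar e_j=-2\pi[\phi_j(x_i)-\phi_j(x_i')]$, where $x_i,x_i'$ are the end points of dipole $i$. This part is therefore the two-gluon exchange amplitude of the two cascades:

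$$X^{\rm soft}=4\pi^2\sum_{i,j}e^{iQ\cdot(b_i-b_j)}\,t_{r_j}(r_i).$$

Regard $t_{r'}(r)$ as an element of the tensor square of the Hilbert space with norm $\|\cdot\|_\delta$. By Eq. (15), evolving its two arguments depends only on the sum $y$ of the two rapidities. Call the result $t^{(y)}$. Appendix A shows that, in the tensor norm,

$$\|t^{(y)}\|\le CA(y)Q^{-2\delta},\qquad t^{(y)}/Z(y)\to16\pi^2\,\varepsilon_Q\otimes\varepsilon_Q . \tag{28}$$

Apply Eq. (5) to both cascades. The second moment of $X^{\rm soft}$ consists of four terms. Each is a tensor product of the forms $U_v$ or $W_v$ with $U_{v'}$ or $W_{v'}$, evaluated on two copies of $t^{(Y-v-v')}$. The norm of a tensor product of bounded forms is the product of their norms. Each integrand is therefore at most

$$C\,A(Y)^2\,Q^{-4\delta}\,(1+v+v')^3\,e^{-(2\omega-\chi(\delta))(v+v')}.$$

In the terms containing $U$, one of $v,v'$ tends to infinity, and these terms drop out. The remaining term gives, by dominated convergence,

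$$(64\pi^4)^2\,Z(Y)^2\int d^2Q\,\Phi_P\Phi_T . \tag{29}$$

The contributions containing $J_0-1$ are smaller by a factor $\vartheta$ or $\vartheta'$, by the Cauchy–Schwarz inequality. The ratio of Eqs. (27) and (29) is Eq. (21).

## 5. Conclusions

Pomeron splittings produce angular correlations at leading order in $N_c$, and the evolution does not erase them. This confirms the expectation of Refs. [3,4] in the dilute regime, and Eqs. (19) and (21) make it quantitative.

The surviving correlation is carried by Pomerons of zero conformal spin at nonzero momentum transfer, as in the mechanism of Ref. [6]. Ref. [3] suggested that this mechanism might operate only at very small momenta. In the dilute regime this is not so. The splittings create density fluctuations on all scales, and the harmonics are dominated by $Q\sim k$.

Our results are asymptotic statements about the dipole model and the two-shower cross section. The rapidities are taken large before the limits $s\to0$ and $k\to\infty$. We have not included running coupling or saturation inside the wave functions. The region $k\lesssim Q_s$, where splittings and mergings compete, remains open.

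## Appendix A. Estimates

**Forward evolution.** By scale and rotation invariance, $e^{vK_0}h(r)=\int\mu_v(d\xi)\,h(\xi r)$. The measure $\mu_v$ is positive, and $\int|\xi|^{2\gamma}\mu_v=e^{v\chi(\gamma)}$. Also $|f_y|\le e^{yK_0}|f|$. Rescaling $r$ gives

$$\|f_y\|_\delta\le e^{y\chi(\frac{1-\delta}2)}\|f\|_\delta,\qquad\int d^2r\,|r|^{2\delta-4}e^{vK_0}|h|=e^{v\chi(\delta)}\int d^2r\,|r|^{2\delta-4}|h| . \tag{A.1}$$

Since $P\le C|r|^{2\delta-4}$, Eq. (10) follows for $U$. For $W$, set $a=|r|^{\delta-1}|f|$ and $a'=|r|^{\delta-1}|f'|$. Then

$$\int d^2r\,|r|^{2\delta-4}|\mathcal V|\le\frac1\pi\int\frac{d^2z}{|z|^2}\frac{d^2w}{|w|^2}\left(\frac{|zw|}{|z+w|^2}\right)^{1-\delta}a(z)\,a'(w).$$

The kernel depends only on $\xi=z/w$ and is integrable with the measure $d^2\xi/|\xi|^2$. Young's inequality gives Eq. (10).

**Fourier integrals.** Suppose $|F(\rho)|$ is a product of fixed powers of the distances from $\rho$ to finitely many points. Let $d(\rho)$ be the least of these distances, and suppose $|\nabla F|\le Cm|F|/d$ with $m\ge1$. Then, for $0\le\mu<1$,

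$$\Big|\int d^2\rho\,e^{iQ\cdot\rho}F\Big|\le C\,m\,Q^{-\mu}\int d^2\rho\,|F|\,d^{-\mu}. \tag{A.2}$$

To see this, replace $F$ by $\frac12[F(\rho)-F(\rho+h)]$, where $h$ is parallel to $Q$ and $Q\cdot h=\pi$. Where $d(\rho)>2|h|$, use the gradient bound. Elsewhere both $d(\rho)$ and $d(\rho+h)$ are at most $3|h|$, and the triangle inequality suffices.

For the eigenfunctions $|F|=|u|$ and $m=1+|n|+|\nu|$. For $0<\mu<1$ this gives $|\varepsilon^{n\nu}|\le Cm|r|^{1-\mu}Q^{-\mu}$. Choosing $\mu<\delta$ at small $r$ and $\mu>\delta$ at large $r$ gives $\|\varepsilon^{n\nu}\|_\delta\le CmQ^{-\delta}$. This proves Eq. (8). The same bounds show that $\varepsilon^{n\nu}$ is continuous in $\nu$, both pointwise and in norm.

**One Pomeron.** The overlap integral in Eq. (4) is at most $CmQ^{-\lambda}[f]_\lambda$, and is continuous in $\nu$. At large $m$ one has $e^{\chi(n,\nu)}=O(m^{-2})$, so Eq. (4) converges in norm for $y\ge4$.

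The eigenvalue has a unique maximum, near which $\chi(0,\nu)=\omega-14\zeta_3\nu^2+\dots$ Laplace's method gives Eq. (9) for $y\ge4$, with $Z(y)=\pi^{-4}\int d\nu\,\nu^2e^{y(\omega-14\zeta_3\nu^2)}$. For $y\le4$ use Eq. (A.1).

**The kernel $t$.** With $q'=Q-q$, the convolution theorem gives

$$t_s(r)=16\int\frac{d^2q}{|q|^2|q'|^2}\,\sin\frac{q\cdot r}2\,\sin\frac{q'\cdot r}2\,\sin\frac{q\cdot s}2\,\sin\frac{q'\cdot s}2 .$$

Put $l^2=|q||q'|$. Then

$$|t_s(r)|\le16\int d^2q\;l^{-4}\min(1,l^2|r|^2)\,\min(1,l^2|s|^2).$$

We use $\|\min(1,l^2|r|^2)\|_\delta=Cl^{1-\delta}$, the bound $\min(1,l^2|s|^2)\le(l|s|)^{1-\lambda}$, and $\int d^2q\,l^{-2-\beta}=CQ^{-\beta}$ for $0<\beta<2$. They give $\|t_s\|_\delta\le C|s|^{1-\lambda}Q^{-\delta-\lambda}$, and the bound $CQ^{-2\delta}$ on the tensor norm of $t$.

Since $t\ge0$, $|t_s|$ is at most its value at $Q=0$. This gives $[t_s]_\lambda\le C|s|^{1-\lambda}$.

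Equation (28) now follows like Eq. (9). For $y\le4$ use Eq. (A.1). For $y\ge4$ use Eqs. (4) and (15), whose eigenvalues are at most $16\pi^2$.

**The kernel $g$.** Equation (A.2) gives $|g_s(r)|\le C(Q|s|)^{-\mu}H_\mu(r/s)$. Here $H_\mu(r)$ is the integral on the right of Eq. (A.2) for $F=e_r(b+\frac12)\overline{e_r(b-\frac12)}$, which has simple poles at $b=\pm\frac r2\pm\frac12$.

The function $H_\mu$ is locally bounded except where poles merge. Up to one logarithm, power counting gives

- $H_\mu=O(|r|^{2-\mu})$ as $r\to0$,
- $H_\mu=O(|r\mp1|^{-\mu})$ as $r\to\pm1$,
- $H_\mu=O(1)$ as $r\to\infty$.

Thus $\|H_\mu\|_\delta$ and $[H_0]_\lambda$ are finite. Taking $\mu=\delta+\lambda$ in the first norm and $\mu=0$ in the second gives the bound in Eq. (25).

## Appendix B. The explicit functions

Put $\zeta=\bar Qr/4$ and use elliptic coordinates $\rho=\frac r2\cosh(\alpha+i\beta)$, in which $|u|\,d^2\rho=|r|\,d\alpha\,d\beta$. Integration over $\beta$ gives

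$$\varepsilon_Q(r)=\pi|r|\int_{-\infty}^\infty d\alpha\;J_0\big(|\zeta e^\alpha+\bar\zeta e^{-\alpha}|\big).$$

Graf's addition theorem turns this into Eq. (17). The same integral equals $|r|\,\mathcal E(\zeta)$. This is the $n=\nu=0$ case of the formula of Navelet and Peschanski [19]. It also follows by analytic continuation of Macdonald's identity

$$K_0(a)K_0(b)=\int_{-\infty}^\infty d\alpha\,K_0\big(\sqrt{a^2+b^2+2ab\cosh2\alpha}\big),$$

where $K_0$ now denotes the modified Bessel function.

Since $e_r(z)\overline{e_r(w)}=-2\partial_z\partial_{\bar w}t$, Eq. (15) gives

$$\hat g_s=-32\pi^2\,\partial_z\partial_{\bar w}\Big[e^{-iQ\cdot(z+w)/2}\,\varepsilon_Q(z-w)\Big]_{z=-w=s/2}=\frac{8\pi^2}{|s|}\,D\bar D\,\mathcal E .$$

This completes Eq. (25).

Define $m_n(x)=\int d\theta\,e^{in\theta}\,\mathcal G(xe^{i\theta})^2$, so that $h_n(\kappa)=\int_0^\infty dx\,x^{-1}J_n(4\kappa x)\,m_n(x)$. The function $\mathcal G$ is real and invariant under $\zeta\to-\bar\zeta$. Hence $m_n$ is real for even $n$.

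**Small $\zeta$.** The series for $Y_0$ gives

$$\mathcal G=-2\pi\,|DJ_0|^2\ln|\zeta|+(\text{a power series in }\zeta,\bar\zeta).$$

For $n\ge2$, both $m_n$ and $xm_n'$ are therefore $O(x^2\ln^2x)$.

In the variable $\tau=-i\zeta$ we have $DJ_0=(1+2\tau+2\tau\partial_\tau)I_0(\tau)$, and all its Taylor coefficients are positive. So are the coefficients $c_j$ of its square. The coefficient of $\ln^2x$ in $m_n$ is a nonzero multiple of $\sum_jc_jc_{j+n}x^{2j+n}$. Thus $m_n\not\equiv0$. The Hankel transform is injective, so $h_n\not\equiv0$.

**Large $\zeta$.** For ${\rm Re}\,\zeta\ge0$ we have $\mathcal E=-\frac{\pi^2}2\,{\rm Im}\,[H_0^{(1)}(\zeta)H_0^{(1)}(\bar\zeta)]$, and $\mathcal E$ is even. Its asymptotic expansion consists of $|\zeta|^{-1}e^{\pm i(\zeta+\bar\zeta)}$ multiplied by series in $1/\zeta$ and $1/\bar\zeta$.

The operator $D$ annihilates $\zeta^{-1/2}e^{i\zeta}$. On each of the two exponentials, one of $D,\bar D$ therefore removes a power of $|\zeta|$, and the other adds at most one. Hence $\mathcal G$ and $\nabla\mathcal G$ are $O(1/|\zeta|)$.

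Combining the two regions gives $|m_n|+|xm_n'|\le C\min(x,1/x)$, so $h_n$ is bounded and continuous. One integration by parts, with $v=4\kappa x$, gives

$$h_n=\int_0^\infty\frac{dv}{v^2}\,J_{n+1}(v)\,\big[(n+2)m_n-xm_n'\big].$$

The bracket is at most $Cv/\kappa$, and therefore $|h_n|\le C/\kappa$.
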